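\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\pr}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\title{Sharp Schoenberg-type inequalities for derivatives of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we compare the $p$-th power sum of the zeros of a centered
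polynomial of degree $n$ with that of its $r$-th derivative. T.~Zhang recently
found the optimal constants for $r=1$. For every $p>2$ and every
$n\ge n_0(p)$, we find the optimal constant and all extremal polynomials for
all orders $r$ at once. The constant is a power sum of zeros of a Jacobi
polynomial. The threshold $n_0(p)$ cannot be chosen independently of $p$.
We also prove an asymptotically sharp bound valid in every degree. The main
tool is a sharp $L^p$ inequality for compressions by a free projection.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Schoenberg-type inequalities for higher derivatives}
Let $P$ be a complex polynomial of degree $n\ge3$ with zeros $z_1,\dots,z_n$.
We call $P$ \emph{centered} if $\sum_jz_j=0$. Fix $1\le r\le n-2$, put
\[
d=n-r,\qquad \gamma=\frac{d(d-1)}{n(n-1)},
\]
and let $w_1,\dots,w_d$ be the zeros of $P^{(r)}$. For $p>0$, denote by
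$C_{n,r,p}$ the least constant such that every centered $P$ satisfies
\begin{equation}\label{eq:main}
\sum_{i=1}^d|w_i|^p\le C_{n,r,p}\sum_{j=1}^n|z_j|^p.
\end{equation}

The case $r=1$ has a long history. Schoenberg \cite{Sch86} conjectured that
$C_{n,1,2}=(n-2)/n$, and this was proved by Pereira \cite{Per03} and Malamud
\cite{Mal05}. The exponent $4$ was studied by Cheung and Ng \cite{CN06},
Kushel and Tyaglov \cite{KT16}, and Tang and Zhang \cite{TZ25}, and the
exponents $1$ and $6$ by Tang \cite{Tan25}. Holtz \cite{Hol26} settled a
related problem for negative exponents. Zhang \cite{Zha26} then determined
$C_{n,1,p}$ for all $n$ and $p$. For $p>2$ and $n\ge4$, he showed that the
extremal polynomial is, up to scaling and rotation,
\[
B_n(z)=(z-l)^k(z+k)^l,\qquad k=\lfloor n/2\rfloor,\quad l=\lceil n/2\rceil .
\]

Iterating Zhang's inequalities bounds $C_{n,r,p}$ for every $r$. For $p>2$
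this loses a great deal, because the derivatives of $B_n$ are no longer
extremal. For instance, when $r=n/2$ is large, iteration gives a constant
close to $1/4$, however large $p$ is.

\begin{prob}\label{prob}
What is $C_{n,r,p}$ for $r\ge2$, and which polynomials attain it?
\end{prob}

Our main theorem answers Problem~\ref{prob} for $p>2$ in all large degrees,
with a threshold that does not depend on $r$. Table~\ref{tab} collects the
results.

\begin{table}[htbp]
\centering\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$C_{n,r,p}$ & $p$ & $n,r$ & Reference\\\hline
attained exactly by $B_n$ & $p>2$ & $n\ge n_0(p)$, all $r$ & Theorem~\ref{thm:main}\\\hline
at most $K_p(d/n)$, asymptotically sharp & $p>2$ & all & Theorem~\ref{thm:uniform}\\\hline
between $\gamma^{p/2}$ and $2\sqrt2\,\gamma^{p/2}$ & $1<p<2$ & all & Proposition~\ref{prop:small}\\\hline
$\gamma^{p/2}$ & $0<p\le1$, $p=2$ & all & iteration; Proposition~\ref{prop:small}\\\hline
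\end{tabular}
\caption{Constants for the zeros of the $r$-th derivative.}\label{tab}
\end{table}

\begin{thm}\label{thm:main}
For every $p>2$ there is $n_0(p)$ with the following property. Let
$n\ge n_0(p)$ and $1\le r\le n-2$, and let $\lambda_1,\dots,\lambda_d$ be the
zeros of $B_n^{(r)}$. Then
\[
C_{n,r,p}=\frac{\sum_{i=1}^d|\lambda_i|^p}{kl^p+lk^p}.
\]
A centered polynomial gives equality in \eqref{eq:main} if and only if it is a
constant multiple of $(z-la)^k(z+ka)^l$ for some $a\in\C$.
\end{thm}

The $\lambda_i$ are affine images of the zeros of the Jacobi polynomial of
degree $d$ with parameters $(l-d,k-d)$. For example, if $n=2r\ge n_0(p)$,
then $C_{n,r,p}=n^{-1}\sum_i|u_i|^p$, where $u_1,\dots,u_r$ are the zeros of
the Legendre polynomial of degree $r$.

The next bound needs no restriction on the degree. For $0<t<1$, put
\[
K_p(t)=(2t-1)_++\frac1\pi\int_0^{2\sqrt{t(1-t)}}x^p\,
\frac{\sqrt{4t(1-t)-x^2}}{1-x^2}\,dx .
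\]

\begin{thm}\label{thm:uniform}
Let $p>2$. Then $C_{n,r,p}\le K_p(d/n)$ for all $n$ and $r$. If $n\to\infty$
and $d/n\to t\in(0,1)$, then $C_{n,r,p}\to K_p(t)$.
\end{thm}

Thus the limiting constant has order $p^{-1/2}$ for $t=1/2$, and it decays
exponentially in $p$ for $t<1/2$. Iteration gives only $t^2$.

\begin{prop}\label{prop:small}
If $0<p\le1$ or $p=2$, then $C_{n,r,p}=\gamma^{p/2}$. If $1<p<2$, then
\[
\gamma^{p/2}\le C_{n,r,p}\le2^{2-p}(d/n)^p\le2\sqrt2\,\gamma^{p/2}.
\]
\end{prop}

\begin{rem}
Theorem~\ref{thm:main} is false without a threshold depending on $p$. Let
$n=2k+1$ and $r=n-2$. For real zeros $x=(x_j)$ we have
$w_1^2=w_2^2=\gamma\|x\|_2^2/2$, so a real extremizer maximizes
$\|x\|_2^2/\|x\|_p^2$. As $p\to\infty$, this quotient tends to $2k$ for
$z(z^2-1)^k$, and to $nk/(k+1)<2k$ for $B_n$. Hence, in each odd degree,
$B_n$ fails to be extremal once $p$ is large.

Three questions remain open. Our proof gives no explicit value of $n_0(p)$.
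We do not know whether a threshold is needed for even $n$; none is needed
when $r=1$, by \cite{Zha26}, or when $r=n-2$, by H\"older's inequality.
Finally, we do not determine the exact constant for $1<p<2$ and $r\ge2$.
\end{rem}

\subsection{Inequalities for free compressions}
All measures in this paper are compactly supported on $\R$. We write
$m_p(\mu)=\int|x|^p\,d\mu$ and $\sigma_c=\frac12(\delta_c+\delta_{-c})$. For a
centered probability measure $\mu$ and $0<t\le1$, let $\mu_t$ be the measure
with free cumulants $\kappa_j(\mu_t)=t^{j-1}\kappa_j(\mu)$. If $X$ has law
$\mu$ and $e$ is a projection of trace $t$ free from $X$, then $\mu_t$ is the
law of $eXe$ in the compressed algebra \cite[Lecture~14]{NS06}.

\begin{thm}\label{thm:free}
Let $p>2$ and $0<t<1$. Every centered probability measure $\mu$ satisfies
\[
t\,m_p(\mu_t)\le K_p(t)\,m_p(\mu),
\]
with equality if and only if $\mu=\sigma_c$ for some $c\ge0$.
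\end{thm}

For $t=1/N$, this says that the symmetric Bernoulli law maximizes
$\|X_1+\dots+X_N\|_p/\|X_1\|_p$ over free, identically distributed, centered
self-adjoint variables. Estimates up to constant factors follow from the free
Rosenthal inequality \cite{JPX07}. The passage to polynomials of a fixed
degree uses the following comparison.

\begin{thm}\label{thm:convex}
Let $P$ be centered and real-rooted, with zero distribution $\mu$. Then
$\sum_{i=1}^df(w_i)\le d\int f\,d\mu_{d/n}$ for every convex $f:\R\to\R$.
\end{thm}

Related comparisons for extreme zeros appear in \cite{MSS22,KSY26}. Convex
orders under free convolutions are studied by Hein\"avaara \cite{Hei26} and
Soong \cite{Soo26}. Three ideas below are adapted from \cite{Zha26}: the
angular reduction to real zeros, logarithmic integral formulas for $|x|^p$,
and the use of a monotone ratio of second derivatives to count the values of
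an extremizer. We also use Theorems~1.4 and~1.14 of that paper.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} develops variational formulas and reduces the problem
to real zeros. Section~\ref{sec:free} proves Theorem~\ref{thm:free}.
Section~\ref{sec:uniform} proves Theorems~\ref{thm:convex}
and~\ref{thm:uniform} and Proposition~\ref{prop:small}.
Section~\ref{sec:asym} describes the power sum and its variations as
$n\to\infty$. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Variational formulas and reduction to real zeros}\label{sec:prelim}

\subsection{Cauchy transforms}
Put $G_\alpha(z)=\int(z-s)^{-1}d\alpha(s)$, and write $G_Y$ when $\alpha$ is
the law of $Y$. A probability measure $\alpha$ with mean $a$ has the
Nevanlinna representation
\begin{equation}\label{eq:nev}
1/G_\alpha(z)=z-a-G_{\rho}(z).
\end{equation}
Here $\rho=\rho(\alpha)$ is a positive measure on the convex hull of the
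support of $\alpha$, and its mass is the variance of $\alpha$. Conversely, each
pair $(a,\rho)$ comes from a unique $\alpha$. This correspondence is weakly
continuous in both directions when the supports are uniformly bounded.

For a polynomial $g$ and a function $h$ holomorphic near infinity, let
$\pr gh=\frac1{2\pi i}\oint gh\,dz$, integrated over a large circle. Then
\begin{equation}\label{eq:pair}
\pr{g'}h=-\pr g{h'},\qquad
\pr g{G_{Y_1}\cdots G_{Y_j}}=\E\,g[Y_1,\dots,Y_j],
\end{equation}
where the $Y_i$ are independent and the brackets denote a divided difference.
The last expression is continuous in $g\in C^{j-1}$, and it defines the pairing
for such $g$. We prove identities for polynomials and extend them by
approximation in the relevant $C^j$ norm.

\subsection{Moving the zeros}
For $x\in\R^n$, let $P=\prod_j(z-x_j)$ and $R=P^{(r)}$, and let $\mu_x$ be the
zero distribution of $P$. Put
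\[
\tau=d/n,\qquad F(x)=\sum_{i=1}^df(w_i)=\pr f{R'/R}.
\]
For an index set $J$, put $P_J=P/\prod_{j\in J}(z-x_j)$ and $R_J=P_J^{(r)}$.
Suppose $J=I\cup\{i\}$ with $i\notin I$ and $|J|\le d$. Leibniz's rule gives
\begin{equation}\label{eq:leib}
R_I/R_J=z-x_i+rP_J^{(r-1)}/P_J^{(r)}.
\end{equation}
Apply \eqref{eq:nev} to the zero distribution of $P_J^{(r-1)}$. Call its mean
$\bar x_J$ and its Nevanlinna measure $\rho_J$. Then
\begin{equation}\label{eq:Y}
\frac{R_J}{R_I}=\frac{\tau_I}{z-\tau_Ix_i-(1-\tau_I)(\bar x_J+G_{\rho_J})}
=\tau_IG_Y,\qquad \tau_I=\frac{d-|I|}{n-|I|},
\end{equation}
for a random variable $Y$ with values among the zeros of $R_I$. In particular
$R_J$ interlaces $R_I$, so all these variables lie in the convex hull of the
$w_i$. By Newton's identities, $\bar x_J$ is the mean of the zeros of $P_J$,
and the mass of $\rho_J$ is $(d-|J|)/(n-|J|-1)$ times their variance. Hence,
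for centered $x\in[-2,2]^n$, $|J|\le2$ and $n\ge4$,
\begin{equation}\label{eq:Ymom}
\E Y=\tau x_i+O\bigl((1-\tau)/n\bigr),\qquad
\Var Y=O\bigl(\tau(1-\tau)m_2(\mu_x)\bigr).
\end{equation}

We have $\partial_iR=-R_i$ and $R_i-R_j=(x_i-x_j)R_{ij}$, where
$\partial_i=\partial/\partial x_i$. Write $R_{ij}/R=(R_i/R)(R_{ij}/R_i)$, and let
$Y_1,Y_2$ be independent variables attached to these two factors by
\eqref{eq:Y}. For $f\in C^2$, the function $F$ is then $C^1$, and
\begin{equation}\label{eq:grad}
\partial_iF=\tau\,\E f'(Y_1),\qquad
\partial_iF-\partial_jF=(x_i-x_j)U_{ij},\qquad
U_{ij}=\pr{f'}{\frac{R_{ij}}R}=\gamma\,\E f'[Y_1,Y_2].
\end{equation}
Using three factors, we get for $f\in C^3$, $x\in[-2,2]^n$ and distinct $i,j,h$
\begin{equation}\label{eq:third}
U_{ij}-U_{ih}=(x_j-x_h)\pr{f'}{R_{ijh}/R}=O(\tau^3\sup|f'''|).
\end{equation}
The supremum is over the convex hull of the $w_i$. When $d=2$, we have $R_{ijh}=0$.

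\begin{lem}\label{lem:real}
For $p\ge1$, the constant $C_{n,r,p}$ does not change if only real zeros are
allowed. If $(z_j)$ gives equality in \eqref{eq:main}, then so does
$(\Re(e^{i\varphi}z_j))$ for every $\varphi\in\R$.
\end{lem}
\begin{proof}
By \cite[Theorem~4.6]{Per03}, the real parts of the critical points of
$\prod(z-z_j)$ are majorized by the critical points of $\prod(z-\Re z_j)$.
By \eqref{eq:grad}, $F$ is Schur-convex for convex $f$, so differentiation
preserves majorization of real zeros (see also \cite{BB10}). By induction,
$(\Re w_i)$ is majorized by the zeros of the $r$-th derivative of
$\prod(z-\Re z_j)$. If $C$ is the constant for real zeros, we obtain
\[
\sum_i|\Re(e^{i\varphi}w_i)|^p\le C\sum_j|\Re(e^{i\varphi}z_j)|^p .
\]
Integration over $\varphi$ gives $C_{n,r,p}\le C$. Equality forces equality
for almost every $\varphi$, and hence for every $\varphi$.
\end{proof}

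\subsection{Free compressions}
Let $\mu$ be a centered probability measure. The measure $\mu_t$ is centered,
has variance $t\,m_2(\mu)$, and lives on the convex hull of the support of
$\mu$. Also $(\mu_s)_t=\mu_{st}$. Put $\cF_t(\mu)=t\int f\,d\mu_t$. For
polynomial $f$, this is a polynomial in $t$ and the moments of $\mu$.
For $0<t<1$, define
\begin{equation}\label{eq:omega}
\omega(z)=z+\frac{1-t}{tG_{\mu_t}(z)}=\frac{z-(1-t)G_{\rho_t}(z)}t,
\qquad\rho_t=\rho(\mu_t).
\end{equation}
Then $\Im\omega>\Im z$ in the upper half-plane, and
\begin{equation}\label{eq:sub}
G_\mu(\omega)=tG_{\mu_t}(z)=\frac{1-t}{\omega-z}.
\end{equation}
Near infinity this restates the scaling of the cumulants, and elsewhere it
follows by continuation. By \eqref{eq:nev}, for real $x$ we have
$(\omega-x)^{-1}=tG_{Y_x}$, where $Y_x$ has mean $tx$ and variance
$t(1-t)m_2(\mu)$. Primes on $Y_x$ will denote independent copies.

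Let $\Phi(z)=t\int\log(z-s)\,d\mu_t(s)$ and $c_t=t\log t+(1-t)\log(1-t)$. Then
\begin{equation}\label{eq:Phi}
\Phi(z)=\int\log(\omega-x)\,d\mu(x)-(1-t)\log(\omega-z)+c_t .
\end{equation}
Indeed, the right side is stationary in $\omega$ by \eqref{eq:sub}, so both
sides have the same derivative, and they agree at infinity. Stationarity also
lets us compute first derivatives with respect to any parameter while keeping
$\omega$ fixed. Since $\cF_t(\mu)=tf(0)-\pr{f'}{\Phi-t\log z}$, the first
variation of $\cF_t$ at $\mu$ is the function $\phi_\mu$ given by
\begin{equation}\label{eq:phi}
\phi_\mu(0)=0,\qquad \phi_\mu'(x)=\pr{f'}{(\omega-x)^{-1}}=t\,\E f'(Y_x),\qquad
\phi_\mu''(x)=t^2\,\E f'[Y_x,Y_x'].
\end{equation}
That is, for centered $\nu$ and $\mu^s=\mu+s(\nu-\mu)$,
\begin{equation}\label{eq:var}
\frac d{ds}\cF_t(\mu^s)=\int\phi_{\mu^s}\,d(\nu-\mu).
\end{equation}

Finally, we need the following limit theorem.

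\begin{lem}[{\cite{HK23}; \cite[Theorem~1.4 and Section~3]{AGP23}}]\label{lem:limit}
Consider real-rooted polynomials $P$ of degrees $n\to\infty$, with uniformly
bounded zeros and with zero distributions tending weakly to $\mu$. If
$d/n\to t\in(0,1)$, then the zero distributions of $P^{(r)}$ tend weakly to $\mu_t$.
\end{lem}

\section{Proof of Theorem~\ref{thm:free}}\label{sec:free}

Fix $p>2$ and $0<t<1$, and put $f(x)=|x|^p$ and $K=\cF_t(\sigma_1)$. For
$\mu=\sigma_1$, equation \eqref{eq:sub} reads $t\omega^2-z\omega+1-t=0$.
Stieltjes inversion then shows that $t\mu_t$ has density
$\sqrt{(4t(1-t)-x^2)_+}/(2\pi(1-x^2))$ and atoms of mass $(t-\frac12)_+$ at
$\pm1$. Thus $K=K_p(t)$.

Let $\nu_\theta$ be the centered law on $\{1-\theta,-1-\theta\}$. Together
with Theorem~\ref{thm:free}, we prove two strictness properties.

\begin{prop}\label{prop:strict}
\textup{(i)} There is $\kappa>0$ such that
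$Km_p(\nu_\theta)-\cF_t(\nu_\theta)\ge\kappa\theta^2$ for $|\theta|\le1/2$.

\textup{(ii)} The function $\psi=\phi_{\sigma_1}'/f'$ satisfies $\psi(1)=K$,
and $\psi'<0$ on $(0,\infty)$.
\end{prop}

By symmetry $\phi_{\sigma_1}$ is even. Differentiating $\cF_t(\sigma_c)=Kc^p$
at $c=1$ gives $\phi'_{\sigma_1}(1)=pK$, that is, $\psi(1)=K$.

\subsection{The range $2<p<4$}
By scaling, there is $A>0$ such that
\begin{equation}\label{eq:mellin}
|x|^p=A\int_0^\infty y^{p-1}\left[\frac{x^2}{y^2}
-\log\Bigl(1+\frac{x^2}{y^2}\Bigr)\right]dy .
\end{equation}
Therefore
\begin{equation}\label{eq:Flog}
\cF_t(\mu)=A\int_0^\infty y^{p-1}\left[\frac{t^2m_2(\mu)}{y^2}
-2\Re\Phi(iy)+2t\log y\right]dy .
\end{equation}
For $v>y>0$, put $V(x,v,y)=\frac12\log(x^2+v^2)-(1-t)\log(v-y)+c_t$. Its
derivative in $v$ is $(tv^2-yv-(1-t)x^2)/((x^2+v^2)(v-y))$. Hence it has a
unique, nondegenerate minimum $V_*(x,y)$, attained at
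\[
v(x,y)=\frac{y+\sqrt{y^2+4t(1-t)x^2}}{2t}.
\]
For $\mu=\sigma_{|x|}$ we have $\omega(iy)=iv(x,y)$ and $\Re\Phi(iy)=V_*(x,y)$.

For general $\mu$, put $z=iy$, $\omega=\omega(z)$, $v_\mu=y+|\omega-z|$ and
$u=iv_\mu$. By \eqref{eq:sub},
\[
\int\frac{d\mu(x)}{|\omega-x|^2}=-\frac{\Im G_\mu(\omega)}{\Im\omega}
\le\frac{1-t}{|\omega-z|^2}.
\]
Since $|u-z|=|\omega-z|$, it follows that
\[
\int\left|\frac{u-x}{\omega-x}\right|^2d\mu
\le1+(1-t)\left(2\Re\frac{u-\omega}{\omega-z}
+\left|\frac{u-\omega}{\omega-z}\right|^2\right)=1 .
\]
Jensen's inequality and \eqref{eq:Phi} now give
$\Re\Phi(iy)\ge\int V(x,v_\mu,y)\,d\mu(x)$. Apply \eqref{eq:Flog} to $\mu$ and
to each $\sigma_{|x|}$, and average the latter identities over $\mu$. This yields
\[
Km_p(\mu)-\cF_t(\mu)\ge2A\int_0^\infty y^{p-1}
\int\bigl[V(x,v_\mu,y)-V_*(x,y)\bigr]\,d\mu(x)\,dy\ge0 .
\]

Suppose that $\mu$ lives on $[-2,2]$ and $1\le y\le2$. By \eqref{eq:omega},
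$v_\mu-y$ stays in a compact subset of $(0,\infty)$. So the bracket is at least
a positive constant times $(v_\mu-v(x,y))^2$. Moreover, the derivative of
$v(x,y)$ with respect to $x^2$ is bounded below by a positive constant. Hence
\[
Km_p(\mu)-\cF_t(\mu)\ge\kappa'\bigl(m_4(\mu)-m_2(\mu)^2\bigr)
\]
for some $\kappa'>0$. By scaling, this proves Theorem~\ref{thm:free}. It also
proves (i), since $m_4-m_2^2=4\theta^2(1-\theta^2)$ for $\nu_\theta$.

For (ii), differentiate \eqref{eq:mellin} and insert it in \eqref{eq:phi}.
For $x>0$, the substitution $y=xs$ gives
\[
\phi'_{\sigma_1}(x)=2Ax\int_0^\infty y^{p-1}
\left[\frac{t^2}{y^2}-\frac1{v(1,y)^2+x^2}\right]dy
=2Ax^{p-1}\int_0^\infty s^{p-1}
\left[\frac{t^2}{s^2}-\frac1{v(1/x,s)^2+1}\right]ds .
\]
The last bracket has a negative derivative in $x$. As $\psi$ is $C^1$, Fatou's
lemma gives $\psi'<0$.

\subsection{The range $p\ge4$}
Here $f\in C^4$, and $f''''>0$ away from the origin.

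\step{Step 1. A monotone ratio.}
Let $\mu\ne\delta_0$. For a polynomial $g$, integration by parts gives
\[
\pr{zg'-g}{(\omega-x)^{-2}}-2x\pr g{(\omega-x)^{-3}}
=2\pr g{\frac{z\omega'-\omega}{(\omega-x)^3}}.
\]
By \eqref{eq:omega},
\[
z\omega'-\omega=\frac{1-t}t\int\left[\frac1{z-s}+\frac z{(z-s)^2}\right]d\rho_t(s).
\]
Approximate $f$ in $C^4$ by polynomials $\tilde f$ with $\tilde f(0)=0$, and
take $g=p\tilde f/z$. Then $g\to f'$ in $C^3$ and $zg\to pf$ in $C^4$. Since
$zf''-f'=(p-2)f'$, we obtain
\[
(p-2)\phi_\mu''(x)-x\phi_\mu'''(x)=2(1-t)t^2\int
\E\bigl(f'[Y_x,Y_x',Y_x'',s]+pf[Y_x,Y_x',Y_x'',s,s]\bigr)\,d\rho_t(s).
\]
The right side is positive, because $Y_x$ is not constant and $\rho_t\ne0$.
Thus $\phi_\mu''(0)>0$, and $\phi_\mu''/f''$ strictly decreases with $|x|$ on
each half-line. For $\mu=\sigma_1$, the value $\psi(x)$ is the average of this
ratio over $(0,x)$ with weight $f''$. Hence
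$\psi'=(f''/f')(\phi''_{\sigma_1}/f''-\psi)<0$, which is (ii).

\step{Step 2. Reduction to two atoms.}
By scaling, it suffices to treat centered measures on $[-1,1]$. They form a
compact set, so $\cF_t-Km_p$ attains a maximum on it. Let $\mu\ne\delta_0$ be a
maximizer, and put $\mathcal E=\phi_\mu-Kf$. By \eqref{eq:var}, $\mu$ maximizes
$\int\mathcal E\,d\nu$ over centered $\nu$. A supporting line at $0$ of the
concave envelope of $\mathcal E$ therefore touches $\mathcal E$ on the whole
support of $\mu$. By Step~1, $\mathcal E$ is strictly convex on an interval
around $0$ and strictly concave on either side of that interval. A line lying
above $\mathcal E$ on $[-1,1]$ thus touches it at most twice. Hence
$\mu=\mu_{a,b}:=(b\delta_{-a}+a\delta_b)/(a+b)$ for some $a,b>0$.

\step{Step 3. Comparison of two-point laws.}
Put $\lambda=(a+b)/(ab)$ and $H(a,b)=\lambda\cF_t(\mu_{a,b})$. For the moment,
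let $f$ be a polynomial with $f(0)=0$. Then $H=-\pr{f'}{\lambda(\Phi-t\log z)}$.
Use \eqref{eq:Phi} to write $\lambda(\Phi-t\log z)=\Psi(\omega,a,b)$.
Since $\lambda\mu_{a,b}=\delta_{-a}/a+\delta_b/b$, for fixed $\omega$ the
function $\Psi$ is a function of $a$ plus a function of $b$. It is also
stationary in $\omega$. Its total mixed derivative is therefore
$-\Psi_{\omega a}\Psi_{\omega b}/\Psi_{\omega\omega}$.

Write $G=G_{\mu_{a,b}}(\omega)=(\omega-b+a)/((\omega+a)(\omega-b))$. From
\eqref{eq:sub} and its derivative in $z$,
\[
\Psi_{\omega a}=\frac{\lambda bG}{(\omega+a)(\omega-b+a)},\qquad
\Psi_{\omega b}=\frac{\lambda aG}{(\omega-b)(\omega-b+a)},\qquad
\Psi_{\omega\omega}=\frac{\lambda G^2}{(1-t)\omega'} .
\]
Consequently
\[
\partial_a\partial_bH=(1-t)(a+b)\pr{f'}{\frac{\omega'}
{(\omega+a)(\omega-b)(\omega-b+a)^2}}.
\]
By the Hermite--Genocchi formula, the fraction equals
$\E\,\omega'(\omega-S)^{-4}$, where $S$ is a uniformly random convex combination
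of $-a$, $b$, $b-a$, $b-a$. One integration by parts gives
\begin{equation}\label{eq:mixed}
\partial_a\partial_bH=\tfrac13(1-t)t^3(a+b)\,\E f''[Y_S,Y_S',Y_S''],
\end{equation}
the three copies being independent given $S$.

The integrated form of \eqref{eq:mixed} extends to $f=|x|^p$. For this $f$ the
right side is positive and continuous in $(a,b)$. Also $H$ is symmetric, and
$H(a,a)=2Ka^{p-1}$. Thus, for $a\le b$,
\[
Km_p(\mu_{a,b})-\cF_t(\mu_{a,b})=\frac{H(a,a)+H(b,b)-2H(a,b)}{2\lambda}
=\frac1{2\lambda}\iint_{[a,b]^2}\partial_1\partial_2H .
\]
This is positive unless $a=b$, and it gives (i). By Step~2, the maximum of
$\cF_t-Km_p$ is zero and is attained only at the measures $\sigma_c$.
Theorem~\ref{thm:free} and Proposition~\ref{prop:strict} are proved.\qed

\section{Proof of Theorems~\ref{thm:convex} and~\ref{thm:uniform} and
Proposition~\ref{prop:small}}\label{sec:uniform}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
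We may take $f$ to be a polynomial that is convex on an interval containing the
zeros. Write $G_t=G_{\mu_t}$. Differentiating \eqref{eq:Phi} in $t$ gives
$\partial_t\Phi=-\log G_t$. Hence $\partial_t(tG_t)=-G_t'/G_t$, which is the
known evolution equation for free compression \cite{ST22}. By \eqref{eq:nev},
it can be written as $t\,\partial_t\log G_t=-G_{\rho_t}'$. Therefore
\[
\partial_t\cF_t(\mu)=-\pr f{G_t'/G_t},\qquad
\partial_t^2\cF_t(\mu)=\frac1t\int f''\,d\rho_t\ge0 .
\]
At $t=1$ we have $-G_1'/G_1=P'/P-P''/P'$. The tangent line at $t=1$ of the
convex function $t\mapsto\cF_t(\mu)$ thus gives
\[
\cF_{1-1/n}(\mu)\ge\frac1n\sum_{P'(\xi)=0}f(\xi).
\]
This is the theorem for $r=1$.

By \eqref{eq:phi}, every $\phi_\mu$ is convex when $f$ is convex on $\R$. So
\eqref{eq:var} shows that $\mu\mapsto\mu_t$ preserves the convex order.
The general case follows by induction on $r$, using $(\mu_s)_t=\mu_{st}$.
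\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The upper bound follows from Lemma~\ref{lem:real} and Theorems~\ref{thm:convex}
and~\ref{thm:free}. After rescaling, the zero distribution of $B_n$ tends to
$\sigma_1$. By Lemma~\ref{lem:limit}, its ratio of power sums tends to $K_p(t)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
The $r$-th derivative of $z^{n-2}(z^2-1)$ is a multiple of $z^{d-2}(z^2-\gamma)$.
Hence $C_{n,r,p}\ge\gamma^{p/2}$. For $0<p\le1$ and for $p=2$, one has
$C_{n,1,p}=((n-2)/n)^{p/2}$ by \cite[Theorem~1.4]{Zha26} and
\cite{Per03,Mal05}. Iteration gives the matching upper bound.

Let $1<p<2$, and let $e$ be a projection of trace $t=d/n$ free from
$L^\infty(\mu)$. Consider the map $T(Y)=e(Y-\E Y)e$. Freeness gives
$\|T\|_{2\to2}\le t$. It also gives
$\|eY_1Y_2e\|_1\le\|eY_1\|_2\|Y_2e\|_2=t\|Y_1\|_2\|Y_2\|_2$, so
$\|T\|_{1\to1}\le2t$. Complex interpolation \cite{PX03} yields
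$t\,m_p(\mu_t)\le2^{2-p}t^pm_p(\mu)$ for centered $\mu$. Now apply
Theorem~\ref{thm:convex} and Lemma~\ref{lem:real}, and note that $t^2\le2\gamma$.
\end{proof}

\section{Variations of the power sum in large degree}\label{sec:asym}

From now on $p>2$, $f=|x|^p$, $g=f'$ and $Z(x)=\sum_jf(x_j)$. We consider a
sequence of pairs $(n,r)$ with $n\to\infty$ and $\tau=d/n\to t\in[0,1]$. Vectors
and indices may depend on $n$, and the vectors $x$ are centered and lie in
$[-2,2]^n$.

Let $T_j$ be the symmetric tridiagonal $j\times j$ matrix with zero diagonal and
off-diagonal entries $\sqrt{i/n}$, $1\le i<j$. Define
\[
\cN(x)=\frac{F(x)-\alpha Z(x)}{n\beta},
\]
where $\alpha,\beta$, a constant $K$, and even functions $\phi_c$ for $c\ge0$
are chosen as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 &\alpha&\beta&K&\phi_c(u)\\\hline
0<t<1&0&1&K_p(t)&\phi_{\sigma_c}(u)\\
t=1&1&r/n&-2&p(c^2|u|^{p-2}-|u|^p)\\
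t=0&0&n^{-1}\Tr f(T_d)&1&\frac p2c^{p-2}u^2
\end{array}
\]

In every row $\phi_c(u)=c^p\phi_1(u/c)$ for $c>0$. The function $\phi_1'/g$
equals $K$ at $1$ and has a negative derivative on $(0,\infty)$. In the first
row this is Proposition~\ref{prop:strict}(ii). In the other two rows the function
is $(p-2)u^{-2}-p$ and $u^{2-p}$, respectively. It follows that
\begin{equation}\label{eq:E}
\phi_c-Kf\ \text{ is maximal exactly at }\pm c\quad(c>0),\qquad
\phi_1''(1)<Kf''(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:E0}
\phi_0(0)=0,\qquad\phi_0(1)<K .
\end{equation}
In the first row this holds because $\phi_0(1)=t^p<t^{1+p/2}\le K_p(t)$, by
Jensen's inequality.

Put $\theta_k=(2k-n)/n$. Let $x^{[k]}$ have its first $k$ entries equal to
$1-\theta_k$ and the rest equal to $-1-\theta_k$. Its zero distribution is
$\nu_{\theta_k}$. We write $\Delta^2$ for the central second difference in $k$.

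\begin{prop}\label{prop:asym}
\begin{enumerate}
\item[(a)] If $\mu_x\to\mu$, then $\limsup\cN(x)\le Km_p(\mu)$. The inequality
is strict unless $\mu=\sigma_c$ for some $c\ge0$.
\item[(b)] Suppose $x\in[-1,1]^n$, $\mu_x\to\sigma_c$, $x_j\to a$ and
$b\in[-1,1]$. Put $x'=x+(b-x_j)(e_j-\mathbf1/n)$. Then
$n(\cN(x')-\cN(x))\to\phi_c(b)-\phi_c(a)$.
\item[(c)] If $\mu_x\to\sigma_1$, $i\ne j$ and $x_i,x_j\to1$, then
$(U_{ij}-\alpha g[x_i,x_j])/\beta\to\phi_1''(1)$.
\item[(d)] If $k/n\to1/2$, then $\cN(x^{[k]})\to K$, and
$n^2\Delta^2\bigl(\cN(x^{[k]})-Km_p(\nu_{\theta_k})\bigr)$ has a negative limit.
\end{enumerate}
\end{prop}

For later use, note that
\begin{equation}\label{eq:mp}
m_p(\nu_\theta)=1+\tfrac12p(p-3)\theta^2+O(\theta^4),\qquad
n^2\Delta^2m_p(\nu_{\theta_k})\to4p(p-3)\quad\text{if }k/n\to1/2 .
\end{equation}

\subsection{The case $0<t<1$}
Part (a) and the first assertion of (d) follow from Lemma~\ref{lem:limit} and
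Theorem~\ref{thm:free}.

Suppose $\mu_x\to\sigma_c$ and $x_j\to a$. Lemma~\ref{lem:limit} applies to
$P_J^{(r-1)}$ for $|J|\le2$. Comparing \eqref{eq:Y} with \eqref{eq:omega}, we see
that the variable attached to the zero $x_j$ tends in law to $Y_a$. Now
\eqref{eq:grad} and \eqref{eq:phi} give (c), and also
$\partial_jF\to\phi_c'(a)$. The derivative of $F$ in the direction
$e_j-\mathbf1/n$ is $\partial_jF-n^{-1}\sum_ig(w_i)$. The last term tends to zero,
since $g$ is odd and $(\sigma_c)_t$ is symmetric. Integration along the segment
from $x$ to $x'$ proves (b).

It remains to treat the second difference. Let $S_k$ be the monic multiple of
the $r$-th derivative of $(z-1)^k(z+1)^{n-k}$, and put
\[
\ell(h)=n\,\Delta^2\sum_{S_k(w)=0}h(w-\theta_k).
\]
Thus $\ell(f)=n^2\Delta^2\cN(x^{[k]})$. We assume $k/n\to1/2$.

\step{Step 1. Polynomial test functions.}
The $j$-th power sum of $x^{[k]}$ is a polynomial of degree at most $j$ in
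$\theta_k$. By Newton's identities, if $h$ is a polynomial, then
$n^{-1}\sum h(w-\theta_k)$ is a polynomial in $\theta_k$ of degree at most
$\deg h$. By Lemma~\ref{lem:limit}, these polynomials converge along lattice
points tending to any $\theta\in(-1,1)$. So their coefficients converge. Hence
$\ell(h)$ has a limit that is independent of the choice of $k$.

\step{Step 2. A logarithmic estimate.}
We have
\[
S_k(z)=\sum_j(-2)^j\binom dj\binom kj\binom nj^{-1}(z+1)^{d-j}.
\]
The coefficients are symmetric in $d$ and $k$. Therefore
$\Pi_k=(z+1)^{k-d}S_k$ is the monic multiple of the $(n-k)$-th derivative of
$(z-1)^d(z+1)^{r}$. In particular $\Pi_k/\Pi_{k+1}$ is the Cauchy transform of the
zero distribution of $\Pi_{k+1}$. Differentiating its representation
\eqref{eq:nev} gives
\[
\frac{S_{k+1}S_{k-1}}{S_k^2}=\frac{\Pi_{k+1}\Pi_{k-1}}{\Pi_k^2}=1+\frac{G_\rho'}k,
\]
where $\rho$ lives on $[-1,1]$ and has mass at most $1$.

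Put $L(z)=\ell(\log|z-\cdot|)$, $\zeta=z+\theta_k$ and
$y=\operatorname{dist}(z,[-2,2])$. Then
\[
L(z)=n\log\left|1+\frac{G_\rho'(\zeta)}k\right|
+n\Re\int_0^{2/n}\left[\frac{S_{k+1}'}{S_{k+1}}(\zeta+s)
-\frac{S_{k-1}'}{S_{k-1}}(\zeta-s)\right]ds .
\]
By the first formula in \eqref{eq:grad}, the ordered zeros of $S_{k+1}$ dominate
those of $S_{k-1}$. Their total displacement is $4d/n$. The integrand is
therefore at most $8/y^2$ in modulus, and the second term is $O(y^{-2})$.

The first term is $O(y^{-2})$ when $y\ge2/\sqrt k$, since
$|G_\rho'(\zeta)|\le y^{-2}$. For $z=iy$ with $0<y\le1$, it is also
$O(n\log(2/y))$. Indeed, $|\Pi_k/\Pi_{k+1}|$ and $|\Pi_{k-1}/\Pi_k|$ at $\zeta$
lie between $y/5$ and $1/y$. Thus, for $0<\eta\le1$,
\begin{equation}\label{eq:tail}
\int_0^\eta y^{p-1}|L(iy)|\,dy=O(\eta^{p-2})+O(n^{1-p/2}\log n).
\end{equation}

\step{Step 3. Convergence of $\ell(f)$.}
Define
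\[
f_\eta(u)=|u|^p-\frac p\pi\sin\frac{\pi p}2\int_0^\eta y^{p-1}\log(u^2+y^2)\,dy .
\]
Both terms continue holomorphically to $\Re u\ne0$. Across $u=is$ with
$0<|s|<\eta$, each has the same jump $\pm2i|s|^p\sin(\pi p/2)$. By Morera's
theorem, $f_\eta$ is holomorphic in the strip $|\Im u|<\eta$.

By Step~2, the harmonic functions $L$ are locally uniformly bounded off $[-2,2]$.
Hence so are the holomorphic functions $\ell((z-\cdot)^{-1})=2\partial_zL$. Their
Laurent coefficients at infinity converge by Step~1, so they converge locally
uniformly by Vitali's theorem. Cauchy's formula now shows that $\ell(f_\eta)$
converges. Letting $\eta\to0$ and using \eqref{eq:tail}, we conclude that
$\ell(f)$ tends to a limit $\Lambda$, independent of the choice of $k$.

\step{Step 4. The sign.}
Since every sequence with $k/n\to1/2$ gives the same limit, $\ell(f)$ is
uniformly close to $\Lambda$ when $n$ is large and $|\theta_k|$ is small. Sum
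twice, starting at the middle index and using $\cN(x^{[k]})=\cN(x^{[n-k]})$.
Letting $n\to\infty$, we obtain
\[
\cF_t(\nu_\theta)=K+\Lambda\theta^2/8+o(\theta^2).
\]
Proposition~\ref{prop:strict}(i) and \eqref{eq:mp} give $\Lambda<4Kp(p-3)$.
This proves (d).

\subsection{Part (d) for $t=0$ and $t=1$}
Let $j=\min(r,d)=o(n)$, and let $\mathcal P$ be the Jacobi polynomial of degree
$j$ with parameters $(n-k-j,k-j)$. By \cite[Section~4.3]{Sze75}, up to constant
factors,
\[
S_k(z)=\mathcal P(z)\quad(t=0),\qquad
S_k(z)=(z-1)^{k-r}(z+1)^{n-k-r}\mathcal P(-z)\quad(t=1).
\]
Write $\theta=\theta_k$ and $N_i=n-2j+2i$. The three-term recurrence
\cite[Section~4.5]{Sze75} shows that the zeros of $\mathcal P$ are the eigenvalues
of the tridiagonal matrix $M(\theta)$ with diagonal and off-diagonal entries
\[
\frac{\theta n(n-2j)}{N_i(N_i+2)}\quad(0\le i<j),\qquad
\left(\frac{i(N_i-i)}{N_i^2-1}\Bigl(1-\frac{n^2\theta^2}{N_i^2}\Bigr)\right)^{1/2}
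\quad(1\le i<j).
\]
Regard $\theta\in[-\frac14,\frac14]$ as a real variable. Then, in operator norm
and together with two derivatives in $\theta$,
\begin{equation}\label{eq:jac}
M(\theta)=\theta I+\sqrt{1-\theta^2}\,T_j+O(j/n),\qquad\|T_j\|\le2\sqrt{j/n}.
\end{equation}
Since $\Tr T_d^2=d(d-1)/n$, for $t=0$ we also have $\beta\asymp\tau^{1+p/2}$.

For a family $W(\theta)$ of real symmetric $j\times j$ matrices with eigenvalues
$\xi_a$, one has in an eigenbasis
\[
(\Tr h(W))''=\Tr\bigl(h'(W)W''\bigr)+\sum_{a,b}h'[\xi_a,\xi_b]\,|W'_{ab}|^2 .
\]
So if $W,W',W''$ are bounded, the $C^2$ norm of $j^{-1}\Tr h(W)$ is
$O(\|h\|_{C^2})$. By polynomial approximation of $f$, a $C^2$-small change of $W$
causes a $C^2$-small change of $j^{-1}\Tr f(W)$.

Apply this to $W=\tau^{-1/2}(M-\theta I)$ when $t=0$, and to $W=M+\theta I$ when
$t=1$. By \eqref{eq:jac}, $\cN(x^{[k]})$ is the value at $\theta_k$ of a function
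that converges in $C^2$ to
\[
(1-\theta^2)^{p/2}\quad(t=0),\qquad f(2\theta)-f(1-\theta)-f(1+\theta)\quad(t=1).
\]
The values at zero are $1$ and $-2$. By \eqref{eq:mp}, the limits in (d) are
$-4p(p-2)$ and $-16p$, respectively.

\subsection{Parts (a)--(c) for $t=1$}
Here $\beta=1-\tau\to0$. By interlacing, if $\mu_x\to\mu$, then the zero
distributions of $P^{(s)}$ tend to $\mu$ uniformly for $0\le s\le r$.

\step{Part (a).}
Let a centered polynomial of degree $N$ have zeros $y_i\in[-2,2]$, critical
points $\xi_i$, and zero distribution $\nu$. By \cite[Theorem~1.14]{Zha26},
\[
D(u):=\frac{N-2}N\sum_i(y_i^2-u)_+-\sum_i(\xi_i^2-u)_+\ge0\qquad(u\ge0).
\]
Interlacing gives $D\le8$, and $D$ vanishes for $u\ge4$. Newton's identities give
$\int_0^4D=m_4(\nu)-m_2(\nu)^2$. Furthermore,
\[
\sum_if(y_i)-\sum_if(\xi_i)-2m_p(\nu)
=\frac p2\Bigl(\frac p2-1\Bigr)\int_0^4u^{p/2-2}D(u)\,du .
\]
The right side is nonnegative. It is bounded away from zero whenever
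$m_4(\nu)-m_2(\nu)^2$ is, because $D$ is bounded. Averaging over
$P,P',\dots,P^{(r-1)}$ proves (a).

\step{Part (b).}
First replace $x_j$ by a variable $u\in[-1,1]$, leaving the other zeros fixed.
Put $u_*=\tau u+\beta\bar x_j$. By \eqref{eq:Y},
$\tau R=R_j\cdot(z-u_*-\beta G_{\rho_j})$, where $R_j$, $\rho_j$ and
$\bar x_j=O(1/n)$ do not depend on $u$. Hence, up to a term independent of $u$,
\[
F=f(u_*)+\int_0^\beta\pr g{\frac{G_{\rho_j}}{z-u_*-sG_{\rho_j}}}ds .
\]
The integrand is $\int\E g[Y,\xi]\,d\rho_j(\xi)$, where $Y$ has mean $u_*$ and
variance $O(\beta)$. Also $\rho_j\to\rho(\sigma_c)=c^2\delta_0$. Thus, uniformly
in $u$ and up to a term independent of $u$,
\[
F-Z=\beta\bigl(c^2g[u,0]-ug(u)+o(1)\bigr)=\beta\bigl(\phi_c(u)+o(1)\bigr).
\]

It remains to translate all zeros by $O(1/n)$. The derivative of $F-Z$ under
translation is $\sum g(w_i)-\sum g(x_i)$. This is a telescoping sum of $r$ terms
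$\sum g(\xi_i)-\sum g(y_i)$, with $y_i,\xi_i$ the zeros of consecutive
derivatives. By interlacing, each term is $O(\|g\|_{C^1})$. For polynomial $g$ it
equals $\pr g{G_\nu'/G_\nu}$, where $\nu\to\sigma_c$. Hence each term tends
uniformly to $g(0)-g(c)-g(-c)$ for every $g\in C^1$. This limit vanishes for our
odd $g$. The translation therefore changes $F-Z$ by $o(r/n)$, proving (b).

\step{Part (c).}
By \eqref{eq:leib}, near infinity we have
\[
\frac1\beta\left(\frac{R_{ij}}R-\frac1{(z-x_i)(z-x_j)}\right)\longrightarrow
-\frac2{G_{\sigma_1}(z)(z-1)^3}=-\frac{2(z+1)}{z(z-1)^2}.
\]
So for polynomial $g$, the quantity in (c) tends to $-2(g'(1)+g[0,1,1])$.

Put $\|g\|_*=\|g\|_{C^1[-2,2]}+\|g\|_{C^3[1/2,3/2]}$. On $[-2,2]^2$, the function
$g[y_1,y_2]$ differs from its linear Taylor polynomial at $(x_i,x_j)$ by
$O\bigl(\|g\|_*((y_1-x_i)^2+(y_2-x_j)^2)\bigr)$. Hence \eqref{eq:Ymom} and
\eqref{eq:grad} bound the quantity in (c) by $O(\|g\|_*)$. Polynomials approximate
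$f'$ in this norm, so the limit formula holds for $g=f'$. Its value is
$-2p(2p-3)=\phi_1''(1)$.

\subsection{Parts (a)--(c) for $t=0$}
Letting the exponent tend to infinity in Theorem~\ref{thm:uniform} shows that
$|w_i|\le4\sqrt\tau$ once $\tau\le1/2$. Given $\varepsilon>0$, choose a polynomial
$h$ with $|h''-f''|\le\varepsilon$ on $[-4,4]$. Replacing $f(u)$ by
$\tau^{p/2}h(u/\sqrt\tau)$ changes $U_{ij}$ by $O(\varepsilon\beta)$, by
\eqref{eq:grad}. For the new function, \eqref{eq:third} gives
$U_{ij}-U_{12}=O_\varepsilon(\sqrt\tau\,\beta)$. Hence
$U_{ij}=U_{12}+o(\beta)$ for $f$ itself, uniformly in $i,j$ and $x$. For centered
$v$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:flat}
\nabla F\cdot v=\frac1n\sum_{i<j}(x_i-x_j)(v_i-v_j)U_{ij}
=U_{12}\,x\cdot v+o(\beta)\|x\|_2\|v\|_2 .
\end{equation}
Taking $v=x$, we get $p\,\cN(x)=(U_{12}/\beta+o(1))\,m_2(\mu_x)$. We claim that if
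$\mu_x\to\mu$, then
\begin{equation}\label{eq:herm}
\cN(x)\to m_2(\mu)^{p/2},\qquad U_{ij}/\beta\to p\,m_2(\mu)^{p/2-1}
\quad\text{uniformly in }i,j .
\end{equation}

If $m_2(\mu)=0$, then \eqref{eq:Ymom} shows that the bounded variables
$Y_1/\sqrt\tau$ and $Y_2/\sqrt\tau$ tend to zero in probability. So
$U_{12}=o(\beta)$, and the claim follows.

If $m_2(\mu)>0$, order $x$ decreasingly and join it to $x^{[\lfloor n/2\rfloor]}$
by a segment. The two endpoints have nonnegative inner product, so $m_2$ stays
bounded below along the segment. By \eqref{eq:flat} and Euler's identity, the
derivative of $\cN/m_2^{p/2}$ along the segment is $o(1)$. At the second endpoint
this quotient tends to $1$, by (d). This proves \eqref{eq:herm}.

Part (c) is contained in \eqref{eq:herm}, and (a) follows from H\"older's
inequality. For (b), the derivative of $F$ in the direction $e_j-\mathbf1/n$ is
\[
\frac1n\sum_{i\ne j}(x_j-x_i)U_{ij}=\beta\bigl(pc^{p-2}x_j+o(1)\bigr),
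\]
and we integrate from $x$ to $x'$. This completes the proof of
Proposition~\ref{prop:asym}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By compactness, $F/Z$ has a maximizer among nonzero centered real vectors. Its
value is $C_{n,r,p}$, by Lemma~\ref{lem:real}. We claim that for large $n$ and all
$r$, every maximizer is a multiple of a permutation of $x^{[\lfloor n/2\rfloor]}$.

Suppose not. Choose exceptional maximizers $x$ along a sequence with
$n\to\infty$. After scaling and reflection, $\max_j|x_j|=\max_jx_j=1$. Passing to
a subsequence, we may assume that $d/n\to t\in[0,1]$ and $\mu_x\to\mu$. Use the
notation of Section~\ref{sec:asym}, and put $C^*=(C_{n,r,p}-\alpha)/\beta$. Then
\begin{equation}\label{eq:max}
\cN(y)\le C^*Z(y)/n\quad\text{for all centered }y,\qquad\text{with equality at }y=x .
\end{equation}

\step{Step 1. The limiting distribution.}
Part (d) of Proposition~\ref{prop:asym} gives $\liminf C^*\ge K$. Part (a) then
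forces $\mu=\sigma_c$ with $0\le c\le1$, and it shows that $C^*\to K$ if $c>0$.

\step{Step 2. Every zero approaches $\pm1$.}
Let $x_j\to a$ along a subsequence, and define $x'$ as in (b). Since
$n^{-1}\sum g(x_i)\to0$, we have $Z(x')-Z(x)\to f(b)-f(a)$. By \eqref{eq:max},
\[
n\bigl(\cN(x')-\cN(x)\bigr)\le C^*\bigl(Z(x')-Z(x)\bigr).
\]
If $c=0$, take $a=1$ and $b=0$. Part (b) gives $\limsup C^*\le\phi_0(1)<K$, by
\eqref{eq:E0}. This contradicts Step~1, so $c>0$. Taking $b=c$ now gives
\[
\phi_c(c)-Kf(c)\le\phi_c(a)-Kf(a),
\]
and hence $|a|=c$ by \eqref{eq:E}. As one zero equals $1$, we have $c=1$. It
follows that $\max_j\bigl||x_j|-1\bigr|\to0$.

\step{Step 3. There are only two distinct zeros.}
Suppose that, along a subsequence, $x_i\ne x_j$ are both positive. Then both tend
to $1$. Stationarity in the direction $e_i-e_j$ and \eqref{eq:grad} give
$U_{ij}=C_{n,r,p}\,g[x_i,x_j]$. Therefore
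\[
(U_{ij}-\alpha g[x_i,x_j])/\beta=C^*g[x_i,x_j]\to Kf''(1).
\]
This contradicts (c) and \eqref{eq:E}. The same argument applies to $-x$. Thus,
for large $n$, the vector $x$ is a multiple of a permutation of some $x^{[k_n]}$,
and $k_n/n\to1/2$.

\step{Step 4. The multiplicities are balanced.}
Since $x$ is exceptional, $|n-2k_n|\ge2$. Put
\[
D(k)=\cN(x^{[k]})-C^*m_p(\nu_{\theta_k}).
\]
By \eqref{eq:max} and reflection, $D\le0$ and $D(k_n)=D(n-k_n)=0$. Let $k$
minimize $D$ among the integers strictly between $k_n$ and $n-k_n$. Then
$\Delta^2D(k)\ge0$ and $k/n\to1/2$. On the other hand, (d), \eqref{eq:mp} and
$C^*\to K$ show that $n^2\Delta^2D(k)$ has a negative limit. This contradiction
proves the claim.

\step{Step 5. The constant and the complex equality cases.}
Now let $k=\lfloor n/2\rfloor$ and $l=\lceil n/2\rceil$. The zeros of $B_n$ form
the vector $\frac n2x^{[k]}$, so the claim gives the stated value of $C_{n,r,p}$.
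Equality holds for every complex multiple of this vector.

Conversely, let a nonzero complex list $(z_j)$ give equality. Choose $\varphi$ so
that $z\mapsto\Re(e^{i\varphi}z)$ is injective on its set of values. By
Lemma~\ref{lem:real} and the claim, the projected list has two values, with
multiplicities $k$ and $l$. The same is then true of $(z_j)$. Centering shows that
these values are $la$ and $-ka$ for some $a\in\C$.\qed

\end{document}
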